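\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\del}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fib}{\int_{[Y/Z]}}
\newcommand{\pt}[1]{\par\smallskip\noindent\textup{#1.}\enspace\ignorespaces}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\title[Fiber integration of simplicial forms]{Fiber integration of simplicial forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

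\begin{abstract}
We give a short proof of the theorem of Dupont and Ljungmann that fiber
integration of simplicial forms induces a canonical map in smooth Deligne
cohomology. It rests on the vanishing of the cohomology of the fiber above its
dimension, and it constructs the map without triangulating the bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of bundles with connection has secondary invariants in the smooth
Deligne cohomology of its total space, and these are carried down to the
parameter space by integration along the fiber. Dupont and Kamber \cite{DK}
represent Deligne classes by simplicial forms on the nerve of a covering. Dupont
and Ljungmann \cite[Theorem 1.1]{DL} showed that such a form can be integrated
by pulling it back with partitions of unity and applying the ordinary fiber
integral. We prove their theorem in the following more general form.

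\begin{theorem}\label{main}
Let $\pi:Y\to Z$ be a smooth fiber bundle with compact, oriented
$n$-dimensional fibers, and let $\V$ and $\U$ be compatible open coverings of
$Y$ and $Z$.
\pt1 There is a linear map
\[\fib:\Omega^{*+n}(|N\V|)\to\Omega^*(|N\U|)\]
which extends the fiber integration of ordinary forms and satisfies Stokes'
formula \eqref{stokes}.
\pt2 Suppose that $\partial Y=\emptyset$ and that the coverings are good. Every
Deligne class on $Y$ has a reduced representative, and integrating it defines a
homomorphism
\[\pi_!:H^{*+n}_\del(Y,\Z)\to H^*_\del(Z,\Z)\]
which depends neither on the coverings nor on any other choice.
\pt3 Suppose in addition that the coverings consist of the open stars of a
triangulation of the bundle. Then every representative $\Lambda$ is reduced,
$\fib$ preserves integral forms, and $\pi_![\Lambda]=[\fib\Lambda]$.
\end{theorem}

Compatible coverings and reduced representatives are defined in \ref{compatible}
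and \ref{reduced}. The coverings used in \cite{DL} are those of part 3, and our
map $\fib$ is theirs, so the statement contains their theorem.

The difficulty lies in integrality and in the independence of choices. In
\cite{DL} both are obtained by comparing $\fib$ with a second, combinatorial
integral. This takes prism complexes, a de Rham theorem for them, forms on
triangulated nerves and an Alexander--Whitney map. We use none of these. (The
second theorem of \cite{DL} is about the combinatorial integral and is not
treated here.) Instead we observe that the integral form occurring in a Deligne
cocycle can be made to vanish over a skeleton of the nerve of $\U$. What remains
of its fiber integral is then a period of a relative integral cocycle, and hence
an integer. The same vanishing removes the error term when the choices are
varied. Apart from elementary topology, the tools are Stokes' formula, the nerve
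theorem and the simplicial de Rham theorem.

Fiber integration has also been constructed in other models. Gomi--Terashima
\cite{GT} treat product bundles by a \v Cech formula, and Hopkins--Singer
\cite{HS} use an embedding and a differential Thom cocycle.
Harvey--Lawson--Zweck \cite{HLZ} push forward currents, after describing
differential characters through geometric measure theory, and B\"ar--Becker
\cite{BB} represent cycles by stratifolds. These constructions do not provide a
map of simplicial forms. As for the ideas used below, lemma \ref{vanishing} is a
standard step in the Leray--Serre spectral sequence, and the hypothesis of lemma
\ref{integer} is Deligne's d\'ecalage \cite{De} of the corresponding filtration.
Vanishing of cohomology above the dimension is used to determine differential
classes in Simons--Sullivan \cite{SS} and in \cite{BB}. The bound
\eqref{dimension} appears in \cite{DL}.

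In \S2 we recall the two models of Deligne cohomology, and in \S3 we discuss
coverings of a bundle and prove the vanishing lemma. The integration map and its
integrality are the subject of \S4. The proof is completed in \S5.

\section{Smooth Deligne cohomology}

Let $\U=\{U_i\}_{i\in I}$ be an open covering of a manifold $Z$, with $I$
ordered. The finite non-empty sets $\sigma\subseteq I$ for which
$U_\sigma=\bigcap_{i\in\sigma}U_i$ is non-empty form a simplicial complex $L$,
the \emph{discrete nerve}. The covering is \emph{good} if all these $U_\sigma$
are contractible. In that case $|L|$ is homotopy equivalent to $Z$ by the nerve
theorem \cite[Corollary 4G.3]{H}.

The \v Cech--de Rham complex $\check\Omega^*(\U)$ has components
$\check\Omega^{p,q}(\U)=\prod_{\dim\sigma=p}\Omega^q(U_\sigma)$ and differential
$D=\delta+(-1)^pd$. It contains the integer cochains $C^*(L,\Z)$, and
restriction gives a map $\varepsilon^*:\Omega^*(Z)\to\check\Omega^{0,*}(\U)$.
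For $\U$ good and $l\geq0$, the smooth Deligne cohomology is
\begin{equation}\label{deligne}
H^{l+1}_\del(Z,\Z)=
\frac{\{\omega\in\check\Omega^l(\U)\mid
D\omega\in\varepsilon^*\Omega^{l+1}(Z)+C^{l+1}(L,\Z)\}}
{D\check\Omega^{l-1}(\U)+C^l(L,\Z)}.
\end{equation}
For $l<0$ this formula gives zero. The groups for different good coverings are
identified by the refinement maps; see \cite{B} or \cite{DK}.

\subsection{Simplicial forms}
Let $\Delta^\sigma\subseteq|L|$ be the closed simplex with barycentric
coordinates $(t_i)_{i\in\sigma}$.

\begin{defi}
An element $\omega\in\Omega^*(|N\U|)$ is a family of forms
$\omega_\sigma\in\Omega^*(\Delta^\sigma\times U_\sigma)$, $\sigma\in L$, such
that $\omega_\sigma$ and $\omega_{\sigma'}$ restrict to the same form on
$\Delta^{\sigma'}\times U_\sigma$ whenever $\sigma'\subseteq\sigma$. It is
\emph{discrete} if each $\omega_\sigma$ is pulled back from $\Delta^\sigma$. A
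discrete form is thus a piecewise smooth form on $|L|$. It is \emph{integral}
if its integrals over the simplices of $L$ are integers.
\end{defi}

These families are exactly the normal simplicial forms of \cite{DK,DL}:
normality says that the value on a tuple with repeated indices is the pull-back
of the value on the underlying set $\sigma$.

Restriction again gives $\varepsilon^*:\Omega^*(Z)\to\Omega^*(|N\U|)$.
Integration over the simplices gives a chain map
$I_\Delta:\Omega^*(|N\U|)\to\check\Omega^*(\U)$ commuting with $\varepsilon^*$.
For a $k$-form $\omega$, the cochain $I_\Delta\omega$ involves only the
$\omega_\sigma$ with $\dim\sigma\leq k$. A refinement map $r:I'\to I$ extends
affinely to $|L'|\to|L|$. The resulting pull-back $r^*$ commutes with $d$,
$\varepsilon^*$ and $I_\Delta$, and preserves integral forms.

We quote the simplicial de Rham theorem from \cite[Chapters 2 and 6]{D}.

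\begin{proposition}\label{derham}
There are a chain map $E:\check\Omega^*(\U)\to\Omega^*(|N\U|)$ and an operator
$s$ of degree $-1$ on $\Omega^*(|N\U|)$ with
\[I_\Delta E=\id,\qquad \id-EI_\Delta=ds+sd,\qquad
E\varepsilon^*=\varepsilon^*,\qquad s\varepsilon^*=0.\]
The values of $Ec$ and $s\omega$ at $\sigma$ depend only on the values of $c$
and $\omega$ at $\sigma$ and its faces. If $c$ is a cochain of constants and
$\omega$ is discrete, then $Ec$ and $s\omega$ are discrete.
\end{proposition}

Replacing $s$ by $(\id-EI_\Delta)s$, we may assume that $I_\Delta s=0$. Then $s$
takes discrete forms to integral forms.

By a \emph{representative} we mean a form $\Lambda\in\Omega^l(|N\U|)$ with
\begin{equation}\label{rep}
d\Lambda=\varepsilon^*\alpha-\beta,\qquad
\alpha\in\Omega^{l+1}(Z),\quad\beta\text{ integral}.
\end{equation}
The two terms have different bidegrees, so $\alpha$ and $\beta$ are determined
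by $\Lambda$ and are closed. Since
$\Lambda-EI_\Delta\Lambda=ds\Lambda-s\beta$, we recover the simplicial model of
\cite{DK}:

\begin{corollary}
For $\U$ good, $I_\Delta$ and $E$ induce inverse isomorphisms between the group
of representatives modulo exact and integral forms and the group
\eqref{deligne}.
\end{corollary}

\section{Coverings of a fiber bundle}

From now on $\pi:Y\to Z$ is as in theorem \ref{main}, and $Y_z=\pi^{-1}(z)$. For
a covering $\U$ of $Z$ we put $W_i=\pi^{-1}(U_i)$ and
$W_\sigma=\pi^{-1}(U_\sigma)$.

\begin{defi}\label{compatible}
Open coverings $\V=\{V_j\}_{j\in J}$ of $Y$ and $\U=\{U_i\}_{i\in I}$ of $Z$ are
\emph{compatible} if a map $\rho:J\to I$ is given with
$W_i=\bigcup_{\rho(j)=i}V_j$ for all $i$. A \emph{refinement} of $(\V,\U)$ is a
compatible pair $(\V',\U')$ with refinement maps $r:J'\to J$ and $r:I'\to I$
such that $\rho r=r\rho'$.
\end{defi}

The map $\rho$ is a simplicial map $K\to L$ between the discrete nerves of $\V$
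and $\U$. For a subcomplex $M\subseteq L$ we write $K_M=\rho^{-1}(M)$. In
particular we have $K_\sigma$ and $K_{\partial\sigma}$ for $\sigma\in L$. The
preimage of the $p$-skeleton of $L$ is denoted $K_{(p)}$, with
$K_{(-1)}=\emptyset$.

\begin{example}\label{convex}
Let $\partial Y=\emptyset$ and choose Riemannian metrics on $Y$ and $Z$. Cover
$Z$ by strongly convex open balls $U'$, and cover each $\pi^{-1}(U')$ by such
balls as well. Non-empty finite intersections of these balls are contractible,
so we obtain compatible good coverings.

Any two compatible pairs have a common refinement of this kind. Indeed, choose
each $U'$ inside a set $U_i\cap\tilde U_{\tilde\imath}$, and then each ball
covering $\pi^{-1}(U')$ inside a set $V_j\cap\tilde V_{\tilde\jmath}$ with
$\rho(j)=i$ and $\tilde\rho(\tilde\jmath)=\tilde\imath$.
\end{example}

\begin{example}\label{stars}
Suppose that $Y$ and $Z$ are triangulated so that $\pi$ is simplicial. (This is
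the setting of \cite{DL}; such triangulations exist by \cite{J}.) The open stars
of the vertices form compatible good coverings. Here $K$ and $L$ are the given
triangulations and $\rho=\pi$. The part of $\tau\in K$ lying over an interior
point of $\rho(\tau)$ is a cell of dimension $\dim\tau-\dim\rho(\tau)$ in an
$n$-manifold. Hence
\begin{equation}\label{dimension}
\dim\tau\leq\dim\rho(\tau)+n\qquad\text{for all }\tau\in K.
\end{equation}
\end{example}

\subsection{A vanishing lemma}
For arbitrary compatible good coverings, \eqref{dimension} still holds in a
cohomological sense.

\begin{lemma}\label{vanishing}
Let $\V$ and $\U$ be compatible and good, and let $k>p+n$.
\pt1 $H^k(K_M,\Z)=0$ for every subcomplex $M\subseteq L$ of dimension at most
$p$.
\pt2 If $b$ is an integral $k$-form on $|K|$ with $db=0$ on $K_{(p)}$, then
there is an integral form $a$ on $|K|$ with $b=da$ on $K_{(p)}$.
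\end{lemma}

\begin{proof}
\pt1 Let $\sigma\in L$ and $B=\bigcup_{i\in\sigma}U_i$. The $U_i$, $i\in\sigma$,
form a good covering of $B$ whose nerve is a simplex, so $B$ is contractible.
The $V_j$ with $\rho(j)\in\sigma$ form a good covering of $\pi^{-1}(B)$ whose
nerve is $K_\sigma$. Thus $K_\sigma$ has the homotopy type of a fiber, and its
cohomology vanishes above degree $n$.

We now use induction on $p$, the case $p=-1$ being trivial. If $\dim\sigma=p$,
then $H^k(K_\sigma,\Z)=0$ by the above, and $H^{k-1}(K_{\partial\sigma},\Z)=0$
by induction. So $H^k(K_\sigma,K_{\partial\sigma};\Z)=0$. Let $M'$ be the
$(p-1)$-skeleton of $M$. Sorting the simplices of $K_M$ by their images gives
\[C^*(K_M,K_{M'};\Z)=\prod_{\sigma\in M,\ \dim\sigma=p}
C^*(K_\sigma,K_{\partial\sigma};\Z).\]
Hence $H^k(K_M,K_{M'};\Z)=0$. Since $H^k(K_{M'},\Z)=0$ by induction, the claim
follows.
\pt2 By 1, there is an integer cochain $c$ on $K_{(p)}$ with
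$I_\Delta b=\delta c$ there. Extend $c$ by zero to $K$ and put $a=Ec+sb$. This
form is integral, and on $K_{(p)}$ we have $da=EI_\Delta b+dsb=b-sdb=b$.
\end{proof}

\section{Integration}

Let $\V$ and $\U$ be compatible. For each $i$ choose a smooth partition of unity
$\{\phi_j\}_{\rho(j)=i}$ on $W_i$, with locally finite supports contained in the
$V_j$. Taking the $\phi_j$ as barycentric coordinates, we regard it as a map
$\phi^i:W_i\to|K|$. For $\sigma\in L$ define
\[f:\Delta^\sigma\times W_\sigma\to|K_\sigma|,\qquad
f(t,y)=\sum_{i\in\sigma}t_i\,\phi^i(y),\]
and put $\Phi(t,y)=(f(t,y),y)$.

Given $y_0\in W_\sigma$, let $\tau$ be the finite set of those $j$ with
$\rho(j)\in\sigma$ and $y_0\in\operatorname{supp}\phi_j$. Then $\tau\in K$ and
$\rho(\tau)=\sigma$. On a neighborhood $O\subseteq V_\tau$ of $y_0$ the other
$\phi_j$ with $\rho(j)\in\sigma$ vanish, so $\Phi$ restricts to a smooth map
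\begin{equation}\label{local}
\Phi:\Delta^\sigma\times O\to\Delta^\tau\times V_\tau.
\end{equation}
For $\omega\in\Omega^*(|N\V|)$, the face relations show that the forms
$\Phi^*\omega_\tau$ agree on overlaps. They define a smooth form $\Phi^*\omega$
on $\Delta^\sigma\times W_\sigma$, and we set
\[\Big(\fib\omega\Big)_\sigma=
\int_{\Delta^\sigma\times W_\sigma/\Delta^\sigma\times U_\sigma}\Phi^*\omega.\]
On the right is the ordinary fiber integral, with the fiber coordinates written
first. The same formula applied to the boundaries of the fibers defines
$\int_{[\partial Y/Z]}$.

\begin{proposition}\label{basic}
The family $\fib\omega$ belongs to $\Omega^*(|N\U|)$. Moreover
$\fib\varepsilon^*\alpha=\varepsilon^*\int_{Y/Z}\alpha$ for
$\alpha\in\Omega^*(Y)$, and
\begin{equation}\label{stokes}
\fib d\omega=\int_{[\partial Y/Z]}\omega+(-1)^nd\fib\omega.
\end{equation}
\end{proposition}

\begin{proof}
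Setting $t_i=0$ deletes the $i$'th term of $f$, which gives the face relations.
The first formula holds because $\Phi$ preserves the coordinate $y$. The second
is Stokes' formula for the ordinary fiber integral of $\Phi^*\omega$.
\end{proof}

For the rest of the paper $\partial Y=\emptyset$ and the coverings are good.

\begin{lemma}\label{integer}
Let $k\geq0$, and let $b$ be an integral $(k+n)$-form on $|K|$ such that $b=0$
on $K_{(k-1)}$ and $db=0$ on $K_{(k)}$. Then $I_\Delta\fib b\in C^k(L,\Z)$.
\end{lemma}

\begin{proof}
We have $\Phi^*b=f^*b$, which vanishes on $\Delta^\sigma\times W_\sigma$ when
$\dim\sigma<k$. So $I_\Delta\fib b$ has components only at the $k$-simplices
$\sigma$, where it is the function
\[z\longmapsto\pm\int_{\Delta^\sigma\times Y_z}f^*b,\qquad z\in U_\sigma.\]
This is a period of the relative integral cocycle $b$ of
$(K_\sigma,K_{\partial\sigma})$, and so it is an integer. Being continuous on
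the connected set $U_\sigma$, the function is constant.

Here is the statement about periods in detail. For a subcomplex $A\subseteq K$,
let $S_*(A)$ be the integer chain complex generated by the smooth singular
simplices which lie in a closed simplex of $A$. The inclusion of the simplicial
chains in $S_*(A)$ is a homology isomorphism. This is clear when $A$ is a
simplex, and follows in general by Mayer--Vietoris and a direct limit. It
therefore holds for pairs too. Choose a smooth fundamental cycle of $Y_z$ each
of whose simplices lies in a set $O$ as in \eqref{local}. Then $f$ maps its
product with $\Delta^\sigma$ to a cycle of
$S_*(K_\sigma)/S_*(K_{\partial\sigma})$. This image can be written as
$c+\partial c'+c''$, where $c$ is an integer simplicial chain,
$c'\in S_*(K_\sigma)$ and $c''\in S_*(K_{\partial\sigma})$. Now
$\int_cb\in\Z$, $\int_{\partial c'}b=\int_{c'}db=0$ and $\int_{c''}b=0$.
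\end{proof}

\section{The map in Deligne cohomology}

Fix $l\geq0$.

\begin{defi}\label{reduced}
A representative $\Lambda\in\Omega^{l+n}(|N\V|)$, with
$d\Lambda=\varepsilon^*\alpha-\beta$ as in \eqref{rep}, is \emph{reduced} if
$\beta=0$ on $K_{(l)}$.
\end{defi}

\begin{proposition}\label{induced}
Every class in $H^{l+n+1}_\del(Y,\Z)$ has a reduced representative $\Lambda$,
and
\[\pi_![\Lambda]=\Big[I_\Delta\fib\Lambda\Big]\in H^{l+1}_\del(Z,\Z)\]
is a well-defined homomorphism.
\end{proposition}

\begin{proof}
For any representative $\Lambda$, the form $\beta$ is closed of degree $l+n+1$.
By lemma \ref{vanishing} there is an integral form $a$ with $\beta=da$ on
$K_{(l)}$. Then $\Lambda+a$ is reduced and represents the same class.

Let $\Lambda$ be reduced. Proposition \ref{basic} gives
\[(-1)^nDI_\Delta\fib\Lambda=\varepsilon^*\int_{Y/Z}\alpha-I_\Delta\fib\beta,\]
and the last term is an integer cochain by lemma \ref{integer} with $k=l+1$. So
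$I_\Delta\fib\Lambda$ defines a class in \eqref{deligne}.

Reduced representatives form a group, so it remains to see that this class is
zero when $\Lambda=d\mu+b$ with $b$ integral. In that case $db=-\beta$ vanishes
on $K_{(l)}$. By lemma \ref{vanishing} with $p=l-1$, there is an integral form
$a$ with $b=da$ on $K_{(l-1)}$. Replacing $(\mu,b)$ by $(\mu+a,b-da)$, we may
assume that $b=0$ on $K_{(l-1)}$. Then $I_\Delta\fib b$ is an integer cochain by
lemma \ref{integer} with $k=l$, and $I_\Delta\fib d\mu$ is exact by
\eqref{stokes}.
\end{proof}

\begin{proposition}\label{independent}
The map $\pi_!$ does not depend on the coverings, on $\rho$, or on the
partitions of unity.
\end{proposition}

\begin{proof}
By example \ref{convex} it suffices to compare $(\V,\U)$ with a good refinement
$(\V',\U')$, for arbitrary partitions of unity on both. We mark objects
belonging to the refinement with a prime. Let $\Lambda$ be reduced for
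$(\V,\U)$. Since $r$ maps $K'_{(l)}$ into $K_{(l)}$, the form $r^*\Lambda$ is
reduced as well.

For $\sigma\in L'$ define
$g:[0,1]\times\Delta^\sigma\times W'_\sigma\to|K_{r(\sigma)}|$ by
\[g(u,t,y)=(1-u)\,f(rt,y)+u\,rf'(t,y).\]
To see that this makes sense, let $\tau$ and $\tau'$ be the simplices which
\eqref{local} provides for $f$ and $f'$ at a point $y_0$. Then $y_0$ lies in
both $V_\tau$ and $V_{r(\tau')}$, so $\tau\cup r(\tau')$ is a simplex of
$K_{r(\sigma)}$. For $y$ near $y_0$, $g$ is a smooth map into this simplex.

As in \S4, we can therefore pull back $\omega\in\Omega^*(|N\V|)$ by $(g,y)$ and
integrate over the fibers $[0,1]\times Y_z$. Call the result
$H\omega\in\Omega^{*-n-1}(|N\U'|)$. Stokes' formula gives
\[\int'_{[Y/Z]}r^*\Lambda-r^*\fib\Lambda
=(-1)^ndH\Lambda+H\varepsilon^*\alpha-H\beta.\]
Here $H\varepsilon^*\alpha=0$, since the pull-back of $\varepsilon^*\alpha$ does
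not contain $du$. The $l$-form $H\beta$ vanishes at every $\sigma$ of dimension
at most $l$, since $g$ then takes values in $K_{(l)}$. Hence
$I_\Delta H\beta=0$. Thus $I_\Delta$ takes the left hand side to an exact
cochain, and $\pi'_!r^*=r^*\pi_!$.
\end{proof}

\subsection{Triangulated bundles}
Finally we consider the coverings of example \ref{stars}. Only the bound
\eqref{dimension} is used.

\begin{proposition}\label{triangulated}
If \eqref{dimension} holds, then every representative is reduced, and $\fib$
takes integral forms to integral forms.
\end{proposition}

\begin{proof}
Since $\dim K_{(p)}\leq p+n$, a discrete form of degree greater than $p+n$
vanishes on $K_{(p)}$. So every representative is reduced, and every integral
form $b$ of degree at least $n$ satisfies the hypothesis of lemma \ref{integer}.
In lower degrees $\fib b=0$. It remains to show that $\fib b$ is discrete.

In \eqref{local} the coordinates of $f$ are $t_{\rho(j)}\phi_j(y)$, $j\in\tau$.
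These $\phi_j$ satisfy the relation $\sum_{\rho(j)=i}\phi_j=1$ for each
$i\in\sigma$. So at any point at most $\dim\tau-\dim\sigma\leq n$ of the
$d\phi_j$ are linearly independent, and $f^*b$ has degree at most $n$ in the
variables of $Y$. Fiber integration uses up $n$ of these, so $\fib b$ contains
no differentials of coordinates on $Z$. The same argument applies to $db$, and
hence $d\fib b=(-1)^n\fib db$ contains none either. The coefficients of
$(\fib b)_\sigma$ are therefore constant along the connected set $U_\sigma$.
\end{proof}

Under \eqref{dimension}, then, $\fib$ commutes with $d$ up to sign and preserves
both global and integral forms. So it maps representatives to representatives
and induces a map of the simplicial models, which is $\pi_!$ by proposition
\ref{induced}. This is part 3 of theorem \ref{main}. Part 1 is proposition
\ref{basic}, and part 2 is contained in propositions \ref{induced} and
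\ref{independent}. The proof of theorem \ref{main} is complete.

\end{document}
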